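\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\bp}{\mathbf p}
\begin{document}
\title{Onsager relations, hydrodynamic balance equations, and the exact
range of thermoelectric coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wu, Cui, and Horing found numerically that the Lei-Ting hydrodynamic balance
equations obey the Onsager relation at high electron density, and took this
as evidence for their validity. We determine, at every density and
temperature, how far the true Onsager matrix can differ from that of the
balance equations. For given impurity and phonon scattering, the matrices
produced by momentum-conserving two-body collisions fill, up to closure,
exactly the set of symmetric matrices lying between the balance equation
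matrix and the matrix of independent electrons. The two bounds are
variational. The converse is proved by constructing, for any extended set of
balance equations, collision rates for which that set becomes exact. We
obtain necessary and sufficient inequalities for the resistivity,
thermopower, and thermal conductivity, and a bound relating the last two in
any classical magnetic field. At high density, with elastic scatterers, the
thermopower is fixed by the Lorenz ratio up to an error which is uniform in
the electron-electron interaction and whose sharp size we give. The earlier
numerical criterion is shown to leave a finite relative mismatch in this
limit.
\end{abstract}
\maketitle

\section{Introduction}

The transport theory of Lei and Ting \cite{leiting} describes the electrons
of a semiconductor by a drift velocity and an electron temperature. These
parameters are fixed by balancing forces and energy transfers computed from
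a quasi-equilibrium density matrix. Lei, Cai, and Xie \cite{lei} let the
parameters vary in space and obtained hydrodynamic balance equations. The
density matrix is usually justified by frequent electron-electron collisions
\cite{chen}. Since these collisions conserve momentum and energy they drop
out of the equations, and the theory gives no measure of its own error.

Wu, Cui, and Horing (WCH) \cite{wch} used the Onsager relation as a test.
They obtained $L^{12}$ from the force balance and $L^{21}$ from a further
equation for the energy flux, and reduced the equality of the two to a
condition $I=1$. Their calculations for GaAs show $I$ approaching unity at
high density. They also proposed adding parameters to the density matrix in
order to describe the heat flux better.

Several related facts are known. Linearized moment equations are reciprocal
at all densities when the same functions serve as trial and test functions.
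This underlies Kohler's variational method \cite{kohler} and is shared by
maximum entropy models of semiconductors \cite{anile}. For a given collision
integral the variational method also bounds the transport coefficients
\cite{kohler,jensen}. The passage from independent electrons to the drifted
state has been studied with trial functions and low-temperature expansions
\cite{appel,ravich,principi,lucas}, in relaxation-time models
\cite{lee,beardo}, and through exact solutions of the Fermi-liquid kinetic
equation \cite{bennett,kiliptari}. These works treat a chosen collision term
or a chosen limit.

What has remained open, to our knowledge, is which Onsager matrices
electron-electron collisions can produce at all. The answer gives the exact
worst-case error of the balance equations, and the purpose of this paper is
to find it. Let $L_B$ be the balance equation matrix and $L_0$ that of
independent electrons. We show that, at any density and temperature, the
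closure of the set of attainable matrices is
\[
\{L:\ L^{12}=L^{21},\quad L_B\le L\le L_0\},
\]
where the inequalities refer to quadratic forms. The inequalities follow from
Kohler's principle. The new and harder statement is that two-body collisions
obey no further restriction. It is not evident, because a linearized
collision integral is a very special positive operator: it is built from
squares of four-term sums taken on the energy shell. Our proof is modeled in
spirit on the theorem of Camar-Eddine and Seppecher \cite{camar} that elastic
composites can imitate any nonnegative quadratic energy that vanishes on
rigid motions, although the construction is different.

The plan is as follows. Section II puts the Boltzmann equation and the balance
equations in a common form and identifies the quantity $I$. Section III
contains the construction and the main result. In Sec.~IV we express the
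result through measured coefficients, allow for a magnetic field, and examine
high densities. Section V gives our conclusions, and the Appendix treats
anisotropic scattering.

\section{Hydrodynamic balance equations in linear response}

We set $\hbar=k_B=1$ and consider electrons of charge $e$ and energy
$\varepsilon=p^2/2m$ in three dimensions, at density $n$, chemical potential
$\mu$, and temperature $T$. The phonons are in equilibrium, and scattering is
isotropic until the Appendix. The particle and heat fluxes are
\begin{equation}
J=L^{11}X_1+L^{12}X_2,\qquad J_Q=L^{21}X_1+L^{22}X_2,
\end{equation}
with $X_1=-T^{-1}\nabla(\mu+e\Phi)$ and $X_2=\nabla(1/T)$, where $\Phi$ is the
electric potential. For forces along $x$ the Fermi function $f$ changes by
$\delta f=(-\partial f/\partial\varepsilon)\,p_x\,a(\varepsilon)$. In terms of
the average
\begin{equation}
\av{a}=\frac{\int_0^\infty\varepsilon^{3/2}(-\partial f/\partial\varepsilon)\,
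a\,d\varepsilon}{\int_0^\infty\varepsilon^{3/2}
(-\partial f/\partial\varepsilon)\,d\varepsilon},
\end{equation}
we have $J=n\av{g_1a}$ and $J_Q=n\av{g_2a}$, with $g_1=1$ and
$g_2=\varepsilon-\mu$. The enthalpy per electron is $h=\av{\varepsilon}$, which
is $5/3$ of the mean kinetic energy.

Impurities and phonons enter through the quadratic form
\begin{equation}
\label{C}
C(a)=\frac{1}{6nmT}\sum_{\bp\bp'}P_{\bp\bp'}\,
|\bp\,a(\varepsilon)-\bp'a(\varepsilon')|^2,
\end{equation}
where $P_{\bp\bp'}=P_{\bp'\bp}$ is the equilibrium number of transitions per
unit time and volume. For elastic scattering with transport rate
$\nu(\varepsilon)$ this is $\av{\nu|a|^2}$. In general we assume only that
there are positive functions $\nu(\varepsilon)$ and $w(\varepsilon)$ with
\begin{equation}
\label{hyp}
\av{\nu|a|^2}\le C(a)\le\av{w|a|^2},\qquad
\av{(w+1/\nu)(1+\varepsilon^2)}<\infty .
\end{equation}
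For instance, $\nu$ can be the impurity transport rate and $w$ can be $\nu$ plus
twice the total phonon scattering rate. We may suppose that $w$ is bounded
away from zero.

Electron-electron collisions enter through
\begin{equation}
\label{D}
D_W(a)=\int W\,|\mathbf R(a)|^2\,d\Gamma,\qquad
\mathbf R(a)=\bp_1a_1+\bp_2a_2-\bp_3a_3-\bp_4a_4 .
\end{equation}
Here $a_i=a(\varepsilon_i)$, and $d\Gamma$ is the finite measure
\[
f_1f_2(1-f_3)(1-f_4)\,\delta(\bp_1+\bp_2-\bp_3-\bp_4)\,
\delta(\varepsilon_1+\varepsilon_2-\varepsilon_3-\varepsilon_4)
\prod_i d^3p_i .
\]
Constant factors are absorbed in $W$. By a \emph{collision rate} we mean any
measurable $W(\bp_1,\bp_2,\bp_3,\bp_4)\ge0$ that is invariant under rotations,
inversion, $1\leftrightarrow2$, $3\leftrightarrow4$, and
$(12)\leftrightarrow(34)$. Momentum conservation gives $D_W(1)=0$. We write
$C(b,a)$ and $D_W(b,a)$ for the associated Hermitian forms, antilinear in $b$.

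The linearized Boltzmann equation states that, for all test functions $b$,
\begin{equation}
\label{bte}
C(b,a)+D_W(b,a)+z\av{\bar b\,a}=\frac Tm\av{\bar b\,(g_1X_1+g_2X_2)} .
\end{equation}
For static forces and no magnetic field $z=0$. At frequency $\omega$, in a
classical magnetic field with cyclotron frequency $\omega_c$, the same
equation holds for the two circular components perpendicular to the field,
with $z=i(\pm\omega_c-\omega)$. Thus $z$ is always imaginary.

Let $\cH$ be the closure of the functions with $\av{w|a|^2}<\infty$ in the norm
$\|a\|^2=C(a)+|z|\av{|a|^2}$. By Eq.~(\ref{hyp}) the fluxes are continuous on
$\cH$, and smooth functions with compact support in $(0,\infty)$ are dense in
it. Fatou's lemma shows that $D_W$ is lower semicontinuous on $\cH$. The
functions with $D_W(a)<\infty$ therefore form a Hilbert space, on which the
left side of Eq.~(\ref{bte}) is bounded and coercive. The Lax-Milgram theorem
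gives a unique solution, and the choice $b=a$ gives
\begin{equation}
\label{apriori}
\|a\|^2+D_W(a)\le c,
\end{equation}
with $c$ independent of $W$. We call the resulting matrix $L_W(z)$.

Balance equations result from a density matrix proportional to
$\exp\{-\sum_i[\varepsilon_i-\mu-p_{ix}a(\varepsilon_i)]/T\}$, expanded to first
order in $a$, with $a$ confined to a finite-dimensional space
\[
V=\mathrm{span}(1,\phi_1,\dots,\phi_M)\subset\cH
\]
spanned by real functions. The coefficient of $1$ is the drift velocity, and
the other coefficients are additional parameters of the kind proposed by WCH.
They are fixed by balancing the averages of $\sum_ip_{ix}b(\varepsilon_i)$ for
$b\in V$. This is Eq.~(\ref{bte}) with $a,b\in V$. In it we allow $D_W$ to be
replaced by any real nonnegative form $\Lambda$ on $V$ with $\Lambda(1)=0$, and
we call the resulting matrix $L_{V,\Lambda}(z)$.

All these matrices obey the Onsager relation exactly, by the usual argument
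\cite{kohler}. Let $a^{(j)}$ be the solution with right side $\av{\bar bg_j}$,
so that $L^{ij}=(nT/m)\av{g_ia^{(j)}}$. Testing the equation for $a^{(1)}$ with
the conjugate of $a^{(2)}$, and conversely, gives the same left side. Hence
$L^{12}(z)=L^{21}(z)$. Since reversing the field exchanges the circular
components, this includes the Onsager-Casimir relation. The Lei-Ting theory is
the case $M=0$, for which
\begin{equation}
\label{LB}
L_B(z)=\frac{nT}{m[C(1)+z]}
\begin{pmatrix}1&h-\mu\\ h-\mu&(h-\mu)^2\end{pmatrix}.
\end{equation}
We write $L_B=L_B(0)$, and $L_0$ for $L_W(0)$ with $W=0$.

The test of WCH is a different statement. It keeps $a$ constant but takes
$b=\varepsilon$ to determine the energy flux. With the particle flux still taken
from the force balance, this gives
\begin{equation}
\label{I}
\tilde L^{21}=\Big(\frac hI-\mu\Big)L_B^{11},\qquad
I=\frac{C(\varepsilon,1)}{h\,C(1)} .
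\end{equation}
This $I$ is the ratio that they evaluate. Their phonon expression follows from
$(\bp'-\bp)\cdot(\bp'\varepsilon'-\bp\varepsilon)
=|\bp'-\bp|^2(\varepsilon+\varepsilon')/2+m(\varepsilon'-\varepsilon)^2$.
For elastic scattering
\begin{equation}
\label{Iel}
I-1=\frac{\av{(\varepsilon-h)[\nu(\varepsilon)-\nu(h)]}}{h\av{\nu}},
\end{equation}
so that $I\ne1$ at every density if $\nu$ is monotone and not constant. We
return to the meaning of this mismatch in Sec.~IV.

\section{Onsager matrices produced by electron-electron collisions}

In this section we prove two statements. They hold at any density and
temperature and for any $C$ obeying Eq.~(\ref{hyp}).

\smallskip\noindent
(A) \emph{For every $V$, $\Lambda$, and $z$ there is a sequence of smooth,
bounded, strictly positive collision rates along which
$L_W(z)\to L_{V,\Lambda}(z)$.}

\smallskip\noindent
(B) \emph{The closure of the set of matrices $L_W(0)$ is the set of all real
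symmetric $L$ with $L_B\le L\le L_0$.}
\smallskip

Statement (A) says that every extended balance equation theory becomes exact
for suitable two-body collisions. We shall approximate $V$ by step functions,
use one family of collisions to force $a$ to be a step function, and use a
second family to tie its jumps together.

The limits will be taken as follows. Let $a_N$ solve Eq.~(\ref{bte}) with
nonnegative forms $D_N$ that are finite on $V$, either in $\cH$ or in a fixed
finite-dimensional space containing $V$. By Eq.~(\ref{apriori}), every
subsequence has a further subsequence converging weakly to some $a\in\cH$, and
the fluxes converge along it. Suppose that for each such limit
\begin{equation}
\label{limit}
a\in V,\qquad D_N(b,a_N)\to\Lambda(b,a)\quad\text{for all }b\in V .
\end{equation}
Then $a$ solves the balance equations for $(V,\Lambda)$. Their solution is
unique, so the Onsager matrices converge to $L_{V,\Lambda}(z)$.

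\emph{Approximation by step functions.} Choose the basis of $V$ so that
$\Lambda(c_0+\sum_jc_j\phi_j)=\sum_j\lambda_j|c_j|^2$ with $\lambda_j\ge0$. At
fixed $\lambda_j$ the matrix $L_{V,\Lambda}$ depends continuously on the
$\phi_j\in\cH$, since it involves only the inverse of a finite nonsingular
matrix. We may thus assume that the $\phi_j$ are smooth and compactly supported
in $(E_-,\infty)$ for some $E_->0$. Put
\[
k(\varepsilon)=(2m\varepsilon)^{1/2},\qquad
F_j(\varepsilon)=\int_0^\varepsilon k\,d\phi_j .
\]
Given $\delta>0$, take for each $j$ a finite grid in $(E_-,\infty)$ that extends
beyond the support of $\phi_j$ on both sides. Make it so fine that $F_j$ varies
by less than $\delta$ between neighboring points, and make the $M$ grids
disjoint. Let $F_j^\delta$ vanish below the grid and equal
$\delta\lfloor F_j(E)/\delta\rfloor$ from each grid point $E$ up to the next
one, or up to infinity for the last. Its jumps are $\pm\delta$, and
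$|F_j^\delta-F_j|\le2\delta$. Integration by parts then shows that
\begin{equation}
\phi_j^\delta(\varepsilon)=\int_0^\varepsilon k^{-1}dF_j^\delta
\qquad\text{obeys}\qquad
|\phi_j^\delta-\phi_j|\le2\delta/k(E_-).
\end{equation}
Hence $\phi_j^\delta\to\phi_j$ in $\cH$. It suffices to prove (A) for
$V^\delta=\mathrm{span}(1,\phi_1^\delta,\dots,\phi_M^\delta)$, with the same
$\lambda_j$ and a fixed small $\delta$.

Denote the jump points by $E_r$ and the signs of the jumps by $\sigma_r$. We say
that $r$ is in class $j$ if $E_r$ is a jump point of $\phi_j^\delta$, and we
pick one member $r_j$ of each class. The $E_r$ cut the energy axis into
finitely many cells. Let $\cS$ be the space of functions that are constant on
each cell, and for $a\in\cS$ define
\begin{equation}
\gamma_r(a)=\sigma_r\,k(E_r)\,[a(E_r+0)-a(E_r-0)] .
\end{equation}
Then $\gamma_r(\phi_j^\delta)$ is $\delta$ for $r$ in class $j$ and zero
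otherwise. An element of $\cS$ is determined by its jumps up to a constant, so
\begin{align}
V^\delta&=\{a\in\cS:\ \gamma_r(a)=\gamma_s(a)
\text{ for $r,s$ in the same class}\},\label{Vd}\\
\Lambda(a)&=\delta^{-2}\sum_j\lambda_j|\gamma_{r_j}(a)|^2,
\qquad a\in V^\delta .\label{Ld}
\end{align}

\emph{Collisions within a cell.} For each cell take a smooth bounded function
$\zeta(\varepsilon)$, positive inside the cell and zero outside. Let $W_c$ be
the sum over cells of $\prod_{i=1}^4\zeta(\varepsilon_i)$. Clearly $D_{W_c}$
vanishes on $\cS$. Conversely, suppose that $D_{W_c}(a)=0$. Momentum
conservation gives
\[
\mathbf R(a)=\bp_1(a_1-a_4)+\bp_2(a_2-a_4)-\bp_3(a_3-a_4),
\]
and $\bp_1,\bp_2,\bp_3$ are linearly independent for almost every collision.
Thus $a_1=a_2$ for almost every collision with all four energies in one cell.
If $\varepsilon_1$ and $\varepsilon_2$ lie inside the same cell, all collisions
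with small enough momentum transfer are of this kind. By Fubini's theorem $a$
is constant almost everywhere on each cell, that is, $a\in\cS$.

For any bounded collision rate $W'$ it follows that
\begin{equation}
\label{glue}
\lim_{N\to\infty}L_{W'+NW_c}(z)=L_{\cS,D_{W'}}(z).
\end{equation}
Indeed, $D_{W_c}(a_N)\le c/N$ by Eq.~(\ref{apriori}). A lower semicontinuous
convex function is weakly lower semicontinuous, so every weak limit lies in
$\cS$. For $b\in\cS$ we have $D_{W_c}(b,a_N)=0$. Also $D_{W'}(b,a_N)\to
D_{W'}(b,a)$, because the $a_N$ are bounded, and hence converge weakly, in the
Hilbert space with squared norm $\|a\|^2+D_{W'}(a)$. This verifies
Eq.~(\ref{limit}). The step is an instance of monotone convergence of forms
\cite{simon}.

\emph{Collisions across cell boundaries.} For two jump points $E_r\ne E_s$ and
small $\eta>0$, put
\[
y=\sigma_r[k(E_r)^2-\eta^2/2]^{1/2},\qquad
y'=\sigma_s[k(E_s)^2-\eta^2/2]^{1/2},
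\]
and consider the collision
\begin{equation}
\label{coll}
\bp_1=(y,\eta,0),\quad\bp_2=(y',0,0),\quad
\bp_3=(y,0,0),\quad\bp_4=(y',\eta,0).
\end{equation}
It conserves momentum and energy exactly. One electron passes from
$E_r+\eta^2/4m$ down to $E_r-\eta^2/4m$, while the other passes from
$E_s-\eta^2/4m$ up to $E_s+\eta^2/4m$. For $a\in\cS$, therefore,
\begin{align}
\mathbf R(a)&=\big(y(a_1-a_3)-y'(a_4-a_2),\ \eta(a_1-a_4),\ 0\big)\nonumber\\
&=\big(\gamma_r(a)-\gamma_s(a),\,0,\,0\big)+O(\eta)\|a\| .
\end{align}
The last expression remains valid in a neighborhood of this collision of
diameter at most $\eta$, chosen so small that no energy changes its cell. Such
a neighborhood has positive $d\Gamma$ measure.

Take a smooth nonnegative function supported there and positive at the
collision (\ref{coll}). Average it over the symmetries required of a collision
rate, which preserve both $d\Gamma$ and $|\mathbf R(a)|$. Normalize the result
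$W_{rs}$ by $\int W_{rs}\,d\Gamma=1$. Then
\begin{equation}
\label{tie}
\Big|D_{W_{rs}}(a)^{1/2}-|\gamma_r(a)-\gamma_s(a)|\Big|\le c\,\eta\,\|a\|,
\qquad a\in\cS,
\end{equation}
with $c$ independent of $\eta$. We may also replace $E_s$ by a point inside a
cell, where $a$ has no jump. This gives a rate $W_{r0}$ obeying
Eq.~(\ref{tie}) with $\gamma_0=0$.

Now set
\begin{equation}
\label{Weta}
W^\eta=\eta+\frac1\eta\sum_{r,s}W_{rs}
+\frac1{\delta^2}\sum_j\lambda_jW_{r_j0},
\end{equation}
where the first sum runs over distinct $r,s$ in the same class. Let $a_\eta$
solve the balance equations for $(\cS,D_{W^\eta})$, and let $a$ be a limit point
in $\cS$ as $\eta\to0$. For each pair in the first sum,
Eq.~(\ref{apriori}) gives $D_{W_{rs}}(a_\eta)\le c\eta$. By Eqs.~(\ref{tie}) and
(\ref{Vd}), $a\in V^\delta$. For $b\in V^\delta$, Eq.~(\ref{tie}) gives
$D_{W_{rs}}(b)\le c\eta^2$, so the Schwarz inequality yields
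\[
\eta^{-1}|D_{W_{rs}}(b,a_\eta)|\le c\,\eta^{1/2}\to0 .
\]
The constant term in $W^\eta$ contributes $O(\eta)$. The last term contributes
$\Lambda(b,a)$ in the limit, by Eqs.~(\ref{tie}) and (\ref{Ld}) and
polarization. Thus Eq.~(\ref{limit}) holds, and with Eq.~(\ref{glue})
\begin{equation}
\lim_{\eta\to0}\ \lim_{N\to\infty}L_{W^\eta+NW_c}(z)=L_{V^\delta,\Lambda}(z).
\end{equation}
Choosing first $\delta$, then $\eta$, and then $N$ proves (A).

We turn to (B). At $z=0$, Eq.~(\ref{bte}) is the Euler equation of Kohler's
principle,
\begin{equation}
X^TL_WX=\frac{nT}{m}\max_a\big[2\av{(g_1X_1+g_2X_2)a}-C(a)-D_W(a)\big],
\end{equation}
with real $a$. Dropping $D_W$ gives $L_W\le L_0$, and restricting $a$ to
constants gives $L_W\ge L_B$.

For the converse, let $U$ be the span of the two solutions $a^{(1)},a^{(2)}$ at
$W=0$. Choose real $\phi_1,\phi_2$, orthonormal and orthogonal to $1$ with
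respect to $C$, such that $V=\mathrm{span}(1,\phi_1,\phi_2)$ contains $U$. With
$G_{ji}=\av{\phi_jg_i}$ and $\Lambda$ regarded as a $2\times2$ matrix, the
balance equations give
\begin{equation}
L_{V,\Lambda}=L_B+\frac{nT}{m}\,G^T(1+\Lambda)^{-1}G .
\end{equation}
For $\Lambda=0$ this is $L_0$, because $V$ contains the exact solutions. Suppose
now that $L_B\le L\le L_0$. Then $0\le L-L_B\le(nT/m)G^TG$, so the form $L-L_B$
depends on $X$ only through $GX$. It can therefore be written as
$(nT/m)G^TYG$ with $0\le Y\le1$. Every such $Y$ is a limit of matrices
$(1+\Lambda)^{-1}$ with $\Lambda\ge0$, and (A) completes the proof of (B).

The argument leading to Eq.~(\ref{glue}), applied with a single cell, also
shows that $L_{NW}(z)\to L_B(z)$ as $N\to\infty$ for every collision rate $W$
that is positive almost everywhere. This is the strong-collision justification
of the Lei-Ting theory \cite{chen}, and it needs no condition on the density.

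\section{Thermoelectric coefficients and the high-density limit}

The resistivity, thermopower, and thermal conductivity are
\begin{equation}
\label{coef}
\rho=\frac{T}{e^2L^{11}},\qquad S=\frac{L^{12}}{eTL^{11}},\qquad
\kappa=\frac{\det L}{T^2L^{11}} .
\end{equation}
The balance equations give $\rho_B=mC(1)/ne^2$, $S_B=(h-\mu)/eT$, and
$\kappa_B=0$. We write $\rho_0,S_0,\kappa_0$ for the values obtained from $L_0$.
Here $\kappa_0>0$, since $g_1$ and $g_2$ are linearly independent. All these
reference values refer to $z=0$ and depend only on the impurities and phonons.

For two real symmetric matrices with positive first entries,
\[
\det(L-L')=\frac{T^3}{e^2\rho\rho'}
\big[(\rho'-\rho)(\kappa-\kappa')-T(S-S')^2\big].
\]
Hence $L\ge L'$ exactly when $\rho\le\rho'$, $\kappa\ge\kappa'$, and the bracket
is nonnegative. (If $\rho=\rho'$, the bracket forces $S=S'$, and the form
$L-L'$ reduces to $T^2(\kappa-\kappa')X_2^2$.) Statement (B) thus says that, up
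to closure, \emph{the static coefficients $(\rho,S,\kappa)$ are attainable if
and only if} $\rho_0\le\rho\le\rho_B$, $0\le\kappa\le\kappa_0$, and
\begin{equation}
\label{range}
T(S-S_B)^2\le\kappa\,(\rho_B-\rho),\qquad
T(S-S_0)^2\le(\kappa_0-\kappa)(\rho-\rho_0).
\end{equation}

To eliminate $\rho$ we introduce
\begin{equation}
t=\frac{\kappa}{\kappa_0},\qquad d=S_0-S_B,\qquad \xi=S-S_B-td,\qquad
\Delta=\rho_B-\rho_0-\frac{Td^2}{\kappa_0}.
\end{equation}
For $0<t<1$, Eq.~(\ref{range}) is equivalent to
\begin{equation}
\label{rho}
\frac{T\xi^2}{\kappa_0t}\le\rho_B-\rho-\frac T{\kappa_0}(td^2+2d\xi)
\le\Delta-\frac{T\xi^2}{\kappa_0(1-t)} .
\end{equation}
A suitable $\rho$ exists exactly when $\xi^2\le t(1-t)\kappa_0\Delta/T$. The
attainable pairs $(\kappa,S)$ therefore fill an ellipse around the segment that
joins the Lei-Ting point to the independent-electron point. Maximizing over $t$
gives the exact range of the thermopower,
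\begin{equation}
\Big|S-\frac{S_B+S_0}{2}\Big|\le
\frac12\Big[\frac{\kappa_0(\rho_B-\rho_0)}{T}\Big]^{1/2}.
\end{equation}

The ellipse bound extends to $z\ne0$, where Eq.~(\ref{coef}) defines complex
coefficients. They are finite because $\mathrm{Re}\,L^{11}>0$. We show that
\emph{for every collision rate, magnetic field, and frequency}
\begin{equation}
\label{ellipse}
|S-(1-t)S_B-tS_0|^2\le\frac{\kappa_0\Delta}{T}\big(\mathrm{Re}\,t-|t|^2\big).
\end{equation}
Let $\chi$ solve Eq.~(\ref{bte}) with $X_2=m/T$ and $J=0$, so that the right
side is $\av{\bar b(\varepsilon-\mu-eTS)}$. With $K=mT\kappa_0/n$ we have
$\av{\chi}=0$ and $\av{\varepsilon\chi}=tK$. The choices $b=1$ and $b=\chi$ give
\begin{equation}
C(1,\chi)=eT(S_B-S),\qquad C(\chi)\le K\,\mathrm{Re}\,t .
\end{equation}
For the corresponding function $\chi_0\in U$ at $W=0$ and $z=0$, they give
$C(1,\chi_0)=-eTd$ and $C(\chi_0)=K$. The difference $\psi=\chi-t\chi_0$ carries
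neither particles nor heat, and so it is $C$-orthogonal to $U$. Consequently
\begin{equation}
\label{psi}
C(1,\psi)=-eT\xi,\qquad
C(\psi)=C(\chi)-|t|^2K\le K(\mathrm{Re}\,t-|t|^2).
\end{equation}
The space $U$ has the $C$-orthogonal basis $a^{(1)},\chi_0$, with
$C(a^{(1)})=m/ne^2\rho_0$ and $C(1,a^{(1)})=1$. The squared distance from $1$
to $U$ is therefore
\begin{equation}
\label{dist}
\min_{u\in U}C(1-u)=C(1)-\frac{ne^2\rho_0}{m}-\frac{e^2T^2d^2}{K}
=\frac{ne^2}{m}\,\Delta .
\end{equation}
Since $C(1,\psi)=C(1-u,\psi)$ for all $u\in U$, the Schwarz inequality with
Eqs.~(\ref{psi}) and (\ref{dist}) gives Eq.~(\ref{ellipse}).

For elastic scattering $U$ is spanned by $1/\nu$ and $\varepsilon/\nu$, so
\begin{equation}
\label{Del}
\Delta=\frac{m}{ne^2}\min_{c_0,c_1}
\Big\langle\frac{(\nu-c_0-c_1\varepsilon)^2}{\nu}\Big\rangle .
\end{equation}
The width of the ellipse thus measures only the curvature of $\nu$, and it can
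be small even far from degeneracy. For Maxwell statistics and
$\nu\propto\varepsilon^{1/2}$ one has $\rho_B/\rho_0=32/9\pi$, $ed=-1/2$, and
$\kappa_0=2T/e^2\rho_0$. Then $e^2\kappa_0\Delta/T=64/9\pi-9/4$. Whatever the
interaction, $|e\xi|<0.06$.

We finally consider elastic scattering at high density, $\theta=T/\mu\to0$.
Write $\varepsilon=\mu+Tx$, and assume that for $|\theta x|\le1/2$
\begin{equation}
\nu(\varepsilon)=\nu(\mu)\big[1+\alpha\theta x+\tfrac12\beta\theta^2x^2
+O(\theta^3|x|^3)\big].
\end{equation}
Assume also that $\nu/\nu(\mu)$ and its reciprocal are everywhere
$O(\varepsilon^2/\mu^2+\mu^2/\varepsilon^2)$, and that $\alpha$, $\beta$, and the
implied constants stay bounded. The weight in $\av{\cdots}$ is proportional to
$(1+\theta x)^{3/2}/\cosh^2(x/2)$, so the region $|\theta x|>1/2$ contributes
exponentially little. The moments are
\begin{gather*}
\av{x}=\tfrac12\pi^2\theta+O(\theta^3),\qquad
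\av{x^2}=\tfrac13\pi^2+O(\theta^2),\\
\av{x^3}=O(\theta),\qquad \av{x^4}=\tfrac7{15}\pi^4+O(\theta^2).
\end{gather*}
Inserting them in $L_0^{ij}=(nT/m)\av{g_ig_j/\nu}$ gives the familiar results
\begin{equation}
\label{som}
eS_B=\frac{\pi^2}{2}\theta+O(\theta^3),\qquad
ed=-\frac{\pi^2}{3}\alpha\theta+O(\theta^2),\qquad
\frac{e^2\kappa_0\rho_B}{T}=\frac{\pi^2}{3}+O(\theta).
\end{equation}
In Eq.~(\ref{Del}) the constant and linear parts of $\nu$ are removed by the
minimization. What remains is governed by the variance of $x^2$, which tends to
$16\pi^4/45$. Hence
\begin{equation}
\Delta=\rho_B\,\theta^4\Big[\frac{4\pi^4}{45}\beta^2+O(\theta)\Big].
\end{equation}
Equation (\ref{ellipse}) implies $|t|\le1$ and now yields
\begin{equation}
\label{mott}
eS=\frac{\pi^2}{3}\frac T\mu\Big(\frac32-\alpha\,\frac{\kappa}{\kappa_0}\Big)
+O(\theta^2),
\end{equation}
\emph{uniformly in the collision rate, the magnetic field, and the frequency.}
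For static forces in a field, its imaginary part expresses the Nernst effect
through the thermal Hall conductivity.

At $z=0$, $t$ is the Lorenz ratio divided by its Sommerfeld value, up to
$O(\theta)$. There Eq.~(\ref{rho}) and the exact ellipse give in addition
\begin{equation}
\label{sharp}
\frac{\rho}{\rho_B}=1-\frac{\pi^2}{3}\alpha^2\theta^2\,t+O(\theta^3),\qquad
\sup_W|e\xi|=\frac{\pi^3|\beta|}{\sqrt{135}}\,\theta^2+o(\theta^2),
\end{equation}
again with a remainder in $\rho$ that is uniform in $W$. Leading-order
interpolations like Eq.~(\ref{mott}) are contained in earlier treatments of
particular models \cite{ravich,lucas,lee}, and we claim no priority for the
leading term. What is added here is its validity for all interactions at once,
with an error bound that cannot be improved.

The same expansion explains the test of WCH. Equation (\ref{Iel}) gives
$I=1+\pi^2\alpha\theta^2/3+O(\theta^3)$, in agreement with their observation that
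$I\to1$. However, $(h-\mu)/h$ is also of order $\theta^2$. Equations (\ref{LB}),
(\ref{I}), and (\ref{som}) therefore give
\begin{equation}
\frac{\tilde L^{21}}{L_B^{12}}=1-\frac{h}{h-\mu}\,\frac{I-1}{I}
=1-\frac23\alpha+O(\theta)=\frac{S_0}{S_B}+O(\theta).
\end{equation}
The ratio tends to $2$ for $\nu\propto\varepsilon^{-3/2}$ and to $2/3$ for
$\nu\propto\varepsilon^{1/2}$. At high density the two coefficients compared in
that test belong to opposite ends of the interval in (B). By Eq.~(\ref{mott}),
their relative difference is, to leading order, the largest possible value of
$|S/S_B-1|$.

\section{Conclusions and Discussions}

The balance equations satisfy the Onsager relation at all densities when the
heat flux is computed from their own density matrix. Their accuracy is a
separate matter, which we have settled in linear response. The Lei-Ting matrix
is the greatest lower bound of the Onsager matrices of the interacting gas, and
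two-body collisions can approach every symmetric matrix between it and the
independent-electron matrix. High density does not by itself make the balance
equation thermopower accurate. For elastic scatterers in that limit, the error
is proportional to the measured Lorenz ratio.

Some limits of these results should be kept in mind. We have worked within the
linearized Boltzmann equation, with equilibrium phonons and without Landau
quantization. The complete range has been found for $z=0$. For $z\ne0$ we have
statement (A) and the bound (\ref{ellipse}), which we do not claim to be
optimal there. The rates that approach the bounds are golden-rule rates of
momentum-conserving two-body interactions, with singlet amplitude proportional
to $W^{1/2}$. They are, however, finely adjusted functions of the individual
momenta and are not Galilean invariant. A screened Coulomb interaction obeys all
our inequalities, but need not saturate them. Statement (B) shows that any
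stronger restriction must use more about the interaction than conservation
laws, detailed balance, and its two-body character. The exact range for static
pair potentials remains an open problem.

\appendix*
\section{}

Here we show that (B) also holds without isotropy, as is needed for
piezoelectric scattering. Put $z=0$ and
$\delta f=(-\partial f/\partial\varepsilon)\psi(\bp)$ with $\psi$ odd, and replace
$\bp\,a(\varepsilon)$ by $\psi(\bp)$ in Eqs.~(\ref{C}) and (\ref{D}). We assume
that $P$ is inversion symmetric and that Eq.~(\ref{hyp}) holds for odd $\psi$,
with $p^6$ in place of $\varepsilon^2$ and with the average taken over $\bp$ with
weight $-\partial f/\partial\varepsilon$. Collision rates need no longer be
rotation invariant. The matrix $L$ is now $6\times6$, and $L_B$ belongs to the
space spanned by $p_x,p_y,p_z$, which takes the place of the constants. The
variational bounds, the limit argument (\ref{limit}), and the deduction of (B)
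from (A) are unchanged, with up to six functions $\phi_j$. Only the three parts
of the construction have to be replaced.

First, approximate each $\phi_j$ in the half-space $p_z>0$ by a function with
values in $\delta\mathbb Z$, constant on finitely many small disjoint cubes and
zero elsewhere. Use the same cubes for all $j$. Replace a cube of height
$l\delta$ by $|l|$ concentric cubes of slightly different sizes, all distinct
also for different $j$. For $l<0$ use their images under inversion. This gives
approximations in $\cH$ of the form
\[
\phi_j^\delta=\delta\sum_{r\text{ in class }j}
\big(\mathbf 1_{Q_r}-\mathbf 1_{-Q_r}\big),
\]
where the cubes $\pm Q_r$ have parallel edges and disjoint boundaries. The cells
are the connected components of the complement of these boundaries.

Second, let $W_c$ be positive exactly when all four momenta lie in one cell. If
$D_{W_c}(\psi)=0$, then $\psi_1+\psi_2=\psi_3+\psi_4$ for almost every such
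collision. The momenta $\bp_1,\bp_3,\bp_2,\bp_4$ of a collision are the vertices
of a rectangle, and the set of rectangles is translation invariant. Inside a
cell the relation therefore survives smoothing by convolution, after which it
holds for all small rectangles. Shrinking the sides shows that mixed second
derivatives in any two orthogonal directions vanish. The Hessian is thus a
multiple of the identity, and this multiple must be constant. It follows that
$\psi=c_0+\mathbf c\cdot\bp+c_2p^2$ on each cell. Let $\cS$ be the
finite-dimensional space of odd functions of this kind. Equation (\ref{glue})
holds as before. The jump of $\psi\in\cS$ across $\partial Q_r$, inside minus
outside, is a polynomial $\gamma_r(\bp)$ of the same form.

Third, take distinct points $\bp$ and $\mathbf k$ inside faces of $Q_r$ and $Q_s$
with the same outward normal $\mathbf n$, such that $\bp-\mathbf k$ is not
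parallel to $\mathbf n$. Choose $\mathbf q\perp\bp-\mathbf k$ with
$\mathbf q\cdot\mathbf n>0$ and $|\mathbf q|=\eta$. The collision
\[
(\bp-\mathbf q/2,\ \mathbf k+\mathbf q/2)\ \to\
(\bp+\mathbf q/2,\ \mathbf k-\mathbf q/2)
\]
conserves momentum and energy, and for $\psi\in\cS$
\[
\psi_1+\psi_2-\psi_3-\psi_4=\gamma_r(\bp)-\gamma_s(\mathbf k)+O(\eta)\|\psi\| .
\]
It replaces the collision (\ref{coll}), and taking $\mathbf k$ inside a cell
gives $W_{r0}$. The conditions $\gamma_r(\bp)=\gamma_s(\mathbf k)$ with $r=s$ make
$\gamma_r$ constant on two nonparallel faces, and hence constant. Those with
$r\ne s$ equate these constants within each class. Together they single out
$\mathrm{span}(p_x,p_y,p_z,\phi_1^\delta,\dots,\phi_M^\delta)$. Finitely many of
the conditions suffice, because $\cS$ is finite dimensional. With these
collisions in Eq.~(\ref{Weta}), the proof concludes as in Sec.~III.

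\end{document}
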